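# The Worst-Case Error Rate of the Nemenyi and Dunn Procedures with Application to Rank-Based Subset Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairwise comparisons of joint mean ranks are the usual follow-up to the Kruskal–Wallis and Friedman tests, although they can exceed their nominal level when only some populations coincide. We determine their large-sample worst-case familywise error rate for any number of samples. At levels up to 5%, the least favourable configuration is nested, and the smallest valid critical value solves an explicit equation. For many samples of equal size, the usual critical value must be multiplied by $\sqrt3$ in general and by $(5-\sqrt5)/2$ for location families. Symmetric log-concave location families need no correction. We also obtain the large-sample infimum of the probability of correct selection for the rank-sum subset selection rule.

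**Keywords:** *Familywise error rate; Friedman test; k-sample problem; Least favourable configuration; Multiple comparisons; Rank; Subset selection.*

## 1 Introduction

Nemenyi (1963) and Dunn (1964) turned the Kruskal–Wallis test into a method for deciding which of $k$ populations differ. All observations are ranked together, and two populations are declared different when their mean ranks are far apart. The critical value is computed under the hypothesis that all $k$ populations coincide. In practice, however, these procedures are applied after that hypothesis has been rejected.

To formulate the problem, take independent samples of sizes $n_1,\dots,n_k$ from continuous distributions $F_1,\dots,F_k$. Let $N=\sum n_i$, let $\bar R_i$ be the mean joint rank of sample $i$, and put

$$D_{ij}=\frac{\bar R_i-\bar R_j}{\sqrt{N(N+1)(1/n_i+1/n_j)/12}}.$$

The familywise error rate (FWER) at $z>0$ is the probability that $|D_{ij}|>z$ for some pair with $F_i=F_j$. How large can it be, and which $z$ keeps it below $\alpha$ for every configuration?

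The difficulty is that $D_{ij}$ depends on the other samples (Miller, 1966). The closest earlier work is Oude Voshaar (1980). He studied large samples with $k-1$ identical populations and showed that the level can be exceeded, even under a shift; see also Fligner (1984). Benavoli, Corani and Mangili (2016) raised the same objection to the Friedman version, which is widely used to compare algorithms (Demšar, 2006). To our knowledge, the supremum over all configurations, which may contain several groups of identical populations, has not been determined.

A related problem arises in ranking and selection. Rizvi and Woodworth (1970) showed that the configurations presumed least favourable for rank-sum selection rules need not be so. This left open the infimum of the probability of correct selection for the rule of Gupta and McDonald (1970).

We solve both problems in the large-sample limit. Table 1 lists the resulting corrections for multiple comparisons.

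**Table 1.** Limiting ratio of the smallest valid critical value to the usual one in balanced designs. The function $\omega$ is defined in (4).

| Model | $\alpha\to0$ | $k\to\infty$ |
|---|---|---|
| All continuous distributions | $\sqrt{3-6/k+4/k^2}$ | $\sqrt3$ |
| Location families | $\sqrt{\omega(2/k)}$ | $(5-\sqrt5)/2$ |
| Symmetric log-concave location families | $1$ | $1$ |
| Rankings within blocks | $(k-1)\sqrt{6/(k^2+k)}$ | $\sqrt3$ |

Section 2 derives the worst-case error rate and treats finite samples and location families. Section 3 applies the results to block designs and subset selection. Section 4 concludes.

## 2 The Worst-Case Error Rate

### 2.1 Notation and the Original Procedures

Fix $k\ge3$ and let $N\to\infty$ with $n_i/N\to\lambda_i>0$. The design is *balanced* if all $n_i$ are equal. Limits in $k$ or $\alpha$ are taken after the limit in $N$.

A *configuration* $F$ consists of a partition $\mathcal P$ of $\{1,\dots,k\}$ and a continuous distribution $F_C$ shared by the samples in each class $C\in\mathcal P$. Errors are counted within classes. We allow different classes to have the same distribution. This does not change the supremum of the FWER, because merging such classes can only increase it.

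Write $m_C=\sum_{i\in C}\lambda_i$ and $H=\sum_i\lambda_iF_i$, and define

$$v_C(F)=12\operatorname{Var}H(X_C),\qquad X_C\sim F_C.$$

Let $Y_i\sim N(0,1/\lambda_i)$ be independent, and put

$$M_C=\max_{i,j\in C}\frac{|Y_i-Y_j|}{\sqrt{1/\lambda_i+1/\lambda_j}},\qquad e(\mathcal P,v;z)=1-\prod_{C\in\mathcal P}P\big(\sqrt{v_C}\,M_C\le z\big).$$

The function $e$ is continuous and nondecreasing in $v=(v_C)\ge0$.

Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. Nemenyi's critical value is the upper $\alpha$ point of $M_{\{1,\dots,k\}}$. Dunn's solves $k(k-1)\bar\Phi(z)=\alpha$. We write $z_\alpha$ for either.

**Lemma 1.** *As $N\to\infty$, $\mathrm{FWER}-e(\mathcal P,v(F);z)\to0$ uniformly over configurations.*

*Proof.* By compactness, it suffices to treat sequences of configurations with $\mathcal P$ fixed and $v(F)\to v$.

The rank of an observation $X$ is $N\hat H(X)$, where $\hat H$ is the pooled empirical distribution function. Uniformly over configurations, $\sup|\hat H-H|\to0$ in probability. Let $s_C^2$ be the sample variance of the ranks held by class $C$. The law of large numbers for bounded variables gives $12s_C^2/N^2\to v_C$ in probability.

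Condition on the set of ranks held by each class. These sets are divided uniformly at random among their samples, independently across classes. For distinct $i,j\in C$, the difference $\bar R_i-\bar R_j$ has conditional mean zero and variance $s_C^2(1/n_i+1/n_j)$.

If $v_C=0$, then $D_{ij}\to0$ by Chebyshev's inequality. If $v_C>0$, the ranks divided by $N$ are bounded scores with a positive limiting variance. Their group sums are then jointly asymptotically normal (Wald and Wolfowitz, 1944), so $\max_{i,j\in C}|D_{ij}|$ converges conditionally in law to $\sqrt{v_C}M_C$. Multiply over the classes and apply bounded convergence. ∎

### 2.2 The Least Favourable Configuration

#### 2.2.1 The attainable variances

Order the classes as $C_1,\dots,C_r$, and put $b_0=1$ and $b_s=b_{s-1}-m_{C_s}$. The *nested configuration* for this order takes $F_{C_s}$ uniform on

$$\{u\in[0,1]:\ b_s<|2u-1|<b_{s-1}\}.$$

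Thus the first class occupies both extremes, the second lies just inside it, and so on. Here $H(u)=u$, and

$$v_{C_s}=b_{s-1}^2+b_{s-1}b_s+b_s^2.\tag{1}$$

Let $V(\mathcal P)$ be the convex hull of the vectors (1) over all orders.

**Lemma 2.** *Every point of $V(\mathcal P)$ equals $v(F)$ for some configuration with partition $\mathcal P$. Every such $v(F)$ is coordinatewise at most some point of $V(\mathcal P)$.*

*Proof.* Mix nested configurations, using the same weights in every class. The mixture still has $H(u)=u$, and every class has mean $1/2$. Its variances are therefore the corresponding mixture of the vectors (1). This proves the first statement.

In any configuration, $H(X)$ is uniform when $X\sim H$. Hence $H(X_C)$ has density $p_C(u)/m_C$, where $p_C\ge0$ and $\sum_Cp_C=1$. Here $p_C(u)$ is the probability that an observation at relative rank $u$ belongs to class $C$.

For a collection $S$ of classes with total mass $m(S)$,

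$$\sum_{C\in S}m_Cv_C\le3\int_0^1(2u-1)^2\sum_{C\in S}p_C(u)\,du\le1-\{1-m(S)\}^3.\tag{2}$$

The first inequality bounds each variance by the second moment about $1/2$. For the second, $\sum_{C\in S}p_C$ lies in $[0,1]$ and has integral $m(S)$. The middle expression is therefore largest when this sum is the indicator of $|2u-1|>1-m(S)$.

Call the right side of (2) $f(S)$. It is an increasing concave function of $m(S)$, so it is monotone and submodular, with $f(\emptyset)=0$.

For such $f$, Edmonds (1970) shows that every $x\ge0$ satisfying $\sum_{C\in S}x_C\le f(S)$ for all $S$ is dominated by a convex combination of the vectors

$$x_{C_s}=f(\{C_1,\dots,C_s\})-f(\{C_1,\dots,C_{s-1}\}),$$

taken over all orders. In our case $x_{C_s}=b_{s-1}^3-b_s^3$, and division by $m_{C_s}=b_{s-1}-b_s$ gives (1). ∎

Taking $S=\{C\}$ in (2) yields

$$v_C\le3-3m_C+m_C^2,\tag{3}$$

with equality when $C$ comes first in a nested configuration.

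**Theorem 1.** *For every $z>0$,*

$$\lim_{N\to\infty}\ \sup_F\ \mathrm{FWER}=E(z):=\max_{\mathcal P}\ \max_{v\in V(\mathcal P)}e(\mathcal P,v;z).$$

*Proof.* Combine Lemmas 1 and 2 with the monotonicity of $e$. ∎

#### 2.2.2 The case with three samples

When $k=3$, an error requires either three identical populations or one identical pair. With $\lambda=\max_i\lambda_i$, Theorem 1 gives

$$E(z)=\max\Big\{P(M_{\{1,2,3\}}>z),\ 2\bar\Phi\big(z/\sqrt{1+\lambda+\lambda^2}\big)\Big\}.$$

The balanced case is the setting of Oude Voshaar (1980). Imbalance makes the excess much larger. Dunn's 5% value $z\approx2.394$ gives $E(z)\approx0.125$ for sample proportions $(0.1,0.1,0.8)$, and about $0.167$ as $\lambda\to1$.

#### 2.2.3 The case with any number of samples

With more samples, several classes compete for the extreme ranks. At the usual levels, the maximum is nevertheless attained at a vertex of $V(\mathcal P)$. Let $E^\circ(z)$ be the maximum of $e$ over the finitely many nested configurations, allowing all partitions.

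**Theorem 2.** *If $E^\circ(z)\le0.05$, then $E(z)=E^\circ(z)$. Consequently, for $0<\alpha\le0.05$, the smallest $z$ with $E(z)\le\alpha$ is the unique root $z^*_\alpha$ of $E^\circ(z)=\alpha$.*

*Proof.* Fix a class $C$ with at least two members. Put $G(x)=P(M_C\le x)$ and $\psi=\Phi^{-1}\circ G$.

Ehrhard's (1983) inequality states that $\Phi^{-1}$ of the Gaussian measure is concave under Minkowski combinations of convex sets. The sets $\{M_C\le x\}$ are dilates of one convex set, so $\psi$ is concave. Moreover,

$$2\bar\Phi(x)\le1-G(x)\le k^2\bar\Phi(x).$$

Thus $\psi(x)/x\to1$ as $x\to\infty$, and concavity gives $\psi'\ge1$. Derivatives here and below are taken almost everywhere.

Let $\bar v=3-3m_C+m_C^2$. Placing $C$ first in a nested configuration shows that $G(z/\sqrt{\bar v})\ge0.95$. For $0<v\le\bar v$ and $x=z/\sqrt v$, we therefore have $\psi(x)>1.64$. The lower bound on $1-G$ also gives $x>1.95$.

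Set $h_C(v)=-\log G(z/\sqrt v)$ and $\rho=\Phi'/\Phi$. Then

$$h_C'(v)=\frac{1}{2z^2}\,\psi'(x)\,x^3\rho(\psi(x)).$$

The factor $\psi'$ is positive and nonincreasing. Since $(\log\rho)'(y)=-y-\rho(y)$,

$$\frac{d}{dx}\log\{x^3\rho(\psi(x))\}\le\frac3x-\psi(x)<\frac3{1.95}-1.64<0.$$

As $x$ decreases with $v$, the derivative $h_C'$ is nondecreasing. Hence $h_C$ is convex on $(0,\bar v]$.

By (3), the function $-\log(1-e)=\sum_{|C|\ge2}h_C(v_C)$ is therefore convex on $V(\mathcal P)$. It attains its maximum at one of the vectors (1), so $E(z)=E^\circ(z)$.

Finally, $E\ge E^\circ$ always, and $E^\circ$ decreases continuously and strictly from 1 to 0. This gives the second statement. ∎

**Remark.** In a balanced design, $E^\circ$ requires only $O(k^2)$ evaluations of the normal range distribution. Let $Q_l$ be the distribution function of the range of $l$ independent standard normal variables, with $Q_1=1$. By (1), $E^\circ(z)=1-A_k$, where $A_0=1$ and

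$$A_j=\min_{0\le i<j}A_i\,Q_{j-i}\Big(\frac{\sqrt2\,kz}{\sqrt{i^2+ij+j^2}}\Big).$$

**Corollary 1.** *In a balanced design:*

*(a) For fixed $k$, $z^*_\alpha/z_\alpha\to\sqrt{3-6/k+4/k^2}$ as $\alpha\to0$.*

*(b) For fixed $\alpha\le0.05$, $z^*_\alpha/z_\alpha\to\sqrt3$ and $E(z_\alpha)\to1$ as $k\to\infty$.*

*Proof.* The bound (3) decreases with $m_C$. The largest variance of a class with at least two members is therefore $v^*=3-6/k+4/k^2$, attained by a pair. Hence

$$2\bar\Phi(z/\sqrt{v^*})\le E(z)\le k^2\bar\Phi(z/\sqrt{v^*}).$$

Since $z_\alpha\sim\sqrt{2\log(1/\alpha)}$ as $\alpha\to0$, part (a) follows.

As $|C|\to\infty$, the law of large numbers for normal extremes gives $M_C/(2\sqrt{\log|C|})\to1$ in probability. Both choices of $z_\alpha$ are asymptotic to $2\sqrt{\log k}$.

Let $z\sim2c\sqrt{\log k}$. If $c>\sqrt3$, the upper bound above tends to zero. If $c<\sqrt3$, choose $\varepsilon>0$ with $c^2<3(1-\varepsilon)$, and place a class of size $\lfloor\varepsilon k\rfloor$ first. It has $v_C\ge3(1-\varepsilon)$, so its error probability tends to one. This proves (b). ∎

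### 2.3 Further Considerations

#### 2.3.1 Finite samples

Nearly the same large-$k$ constant can be guaranteed without a normal approximation.

**Proposition 1.** *Let $n=\min_in_i$. For all sample sizes and configurations,*

$$\mathrm{FWER}\le k(k-1)\exp\Big\{-\frac{nz^2}{6(n+1)}\Big\}.$$

*Proof.* Suppose $F_i=F_j$, and condition on the $m=n_i+n_j$ ranks held by these two samples. The rank sum $S$ of sample $i$ is a sum of $n_i$ draws without replacement from values in $[1,N]$. Serfling's (1974) inequality gives

$$P(|S-ES|\ge t)\le2\exp\Big\{-\frac{2mt^2}{n_i(n_j+1)(N-1)^2}\Big\}.$$

Now $\bar R_i-\bar R_j=m(S-ES)/(n_in_j)$. Thus $|D_{ij}|>z$ corresponds to $t^2=z^2N(N+1)n_in_j/(12m)$. Substitute this value and sum over pairs. ∎

#### 2.3.2 Location families

Suppose $F_i(x)=F_0(x-\theta_i)$, with $F_0$ continuous and unknown. For $m\in[0,1]$ and $c=1-m$, define

$$\omega(m)=\max_{0\le s\le1}\{1+6cs^2-4c(2-c)s^3-3c^2s^4\}.\tag{4}$$

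Differentiation shows that the maximum is attained at $s=2/(2-c+\sqrt{4+c^2})$. We have $\omega(1)=1$, $\omega(m)>1$ for $m<1$, and $\sqrt{\omega(0)}=(5-\sqrt5)/2$.

The next lemma allows arbitrarily many outlying populations. Its two-piece extremal distribution is of the kind used by Rizvi and Woodworth (1970) and Oude Voshaar (1980).

**Lemma 3.** *If each $F_j$ is stochastically comparable with $F_C$, then $v_C\le\omega(m_C)$. Location families approach this bound. The function $\omega$ is continuous and nonincreasing.*

*Proof.* We may assume $c=1-m_C>0$. Let $U$ be uniform on $(0,1)$, and put $G_j=F_j\circ F_C^{-1}$. Then $H(X_C)$ is distributed as a convex combination of the variables $(1-c)U+cG_j(U)$, $j\notin C$. Variance is convex, so it suffices to bound one of them, say $T$.

After a reflection if necessary, $G_j(u)\ge u$. Thus $T$ is a nondecreasing function of $U$ with

$$U\le T\le U+c(1-U).\tag{5}$$

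Let $T^*$ equal the upper bound in (5) on $\{T>ET\}$ and the lower bound elsewhere. Then

$$\operatorname{Cov}(T^*-T,T)=E\{(T^*-T)(T-ET)\}\ge0,$$

so $\operatorname{Var}T^*\ge\operatorname{Var}T$.

Up to a null set, $\{T>ET\}=\{U>1-s\}$ for some $s$. The first two moments of $1-T^*$ are $(1-cs^2)/2$ and $\{1-c(2-c)s^3\}/3$. Therefore $12\operatorname{Var}T^*$ is the polynomial in (4).

Thus $\omega$ is the maximum of $12\operatorname{Var}T$ over nondecreasing $T$ satisfying (5). It is monotone because (5) relaxes as $c$ grows, and it is continuous by (4).

For sharpness, take

$$F_C=(1-s)\,\mathrm{Unif}[-1/\varepsilon,0]+s\,\mathrm{Unif}[0,\varepsilon],$$

and shift all other populations down by $\varepsilon$. As $\varepsilon\to0$, $G_j(u)$ tends to $u$ for $u<1-s$ and equals 1 for $u>1-s$. The limit is $T^*$. ∎

**Theorem 3.** *(a) If the supremum is restricted to location families, Corollary 1 holds for the infimum of the valid critical values, with limits $\sqrt{\omega(2/k)}$ and $(5-\sqrt5)/2$.*

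*(b) If it is restricted to location families with a symmetric log-concave density, then, in any design,*

$$\lim_{N\to\infty}\sup\mathrm{FWER}=P(M_{\{1,\dots,k\}}>z).$$

*Both original procedures are therefore asymptotically valid for all shifts in this model.*

*Proof.* For (a), repeat the proof of Corollary 1, using Lemma 3 in place of (3).

For (b), let $X\sim F_0$ and $\delta>0$. Put $G(u)=F_0(F_0^{-1}(u)+\delta)$, $g(u)=G(u)-u\ge0$ and $a=\int_0^1g$.

If $f_0$ is the density, then $G'(u)=f_0(x+\delta)/f_0(x)$ at $x=F_0^{-1}(u)$. Log-concavity makes this ratio nonincreasing, so $g$ is concave. A nonnegative concave function on $(0,1)$ is at most twice its integral. Hence $\int g^2\le2a^2$.

The first two moments of $F_0(X+\delta)$ are $1/2+a$ and $\int G^2$. With independent copies $X',X''$ of $X$, the first two moments of $F_0(X-\delta)$ are

$$P(X'+\delta\le X)=\tfrac12-a,\qquad P\{\max(X',X'')+\delta\le X\}=\int_0^12u\{1-G(u)\}\,du.$$

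It follows that

$$\operatorname{Var}F_0(X+\delta)+\operatorname{Var}F_0(X-\delta)=\frac16+\int_0^1g^2-2a^2\le\frac16.$$

Related calculations for the Mann–Whitney variance go back to Birnbaum and Klose (1957) and Bamber (1975).

By symmetry the two variances are equal, so each is at most $1/12$. Convexity of variance then gives $v_C\le1$ for every class. Since the $M_C$ are independent,

$$e(\mathcal P,v;z)\le P(\max_CM_C>z)\le P(M_{\{1,\dots,k\}}>z).$$

Equal shifts attain the bound, and Lemma 1 completes the proof. ∎

## 3 Applications

### 3.1 Rankings Within Blocks

Suppose $k$ treatments are ranked in each of $b$ independent, identically distributed blocks. Dependence within a block is unrestricted, as is natural when algorithms are run on a common data set.

Two treatments are *equivalent* if exchanging their ranks preserves the law of a ranking. The Friedman–Nemenyi procedure uses

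$$D_{ij}=\frac{\bar R_i-\bar R_j}{\sqrt{k(k+1)/(6b)}},$$

and it errs when $|D_{ij}|>z$ for an equivalent pair.

For a set $A$ of ranks, let $s^2(A)$ be its sample variance, with divisor $|A|-1$, and put $s^2(A)=0$ for singletons. An *allocation* divides $\{1,\dots,k\}$ into sets $A_C$ of sizes $|C|$. It determines the vector

$$v_C=\frac{12s^2(A_C)}{k(k+1)}.\tag{6}$$

Let $W(\mathcal P)$ be the convex hull of these vectors, and define $e$ with equal $\lambda_i$.

**Theorem 4.** *(a) As $b\to\infty$, the worst-case FWER tends to $\max_{\mathcal P}\max_{v\in W(\mathcal P)}e(\mathcal P,v;z)$. This equals the maximum over partitions and allocations whenever the latter is at most $0.05$.*

*(b) For all $b$, all $k$ and $\alpha\le0.1$, the value $z=\sqrt{12\log(k/\alpha)}$ gives $\mathrm{FWER}\le\alpha$.*

*(c) The limits in the last row of Table 1 hold.*

*Proof.* (a) The law of a ranking is invariant under all permutations within equivalence classes. Given the allocation, the ranks are therefore permuted uniformly and independently within classes.

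Centre the ranks of each class at their class mean within the block. The resulting vectors have mean zero and are uncorrelated across classes. A class of size $l$ has covariance $E\,s^2(A_C)\,(I-\mathbf 1\mathbf 1^{\mathsf T}/l)$.

The central limit theorem for bounded triangular arrays now gives the analogue of Lemma 1, with $v$ equal to the expectation of (6). Every law of the allocation is possible, so $v$ ranges over $W(\mathcal P)$.

Each coordinate of $v$ is maximized by an allocation. The convexity argument of Theorem 2 therefore applies with that maximum in place of $\bar v$.

(b) Take distinct $i,j$ in a class of size $l$. Their rank difference $\Delta$ in one block is symmetric, and $|\Delta|\le w:=k-1$. Values in an interval of length $w$ have population variance at most $w^2/4$. Hence

$$E\Delta^2=2E\,s^2(A_C)\le\pi w^2,\qquad \pi=\frac{l}{2(l-1)}\ge\frac12.$$

Using $E\Delta^{2r}\le\pi w^{2r}$ and $(2r-1)!!\,\pi^{r-1}\ge1$, we obtain

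$$Ee^{t\Delta}\le1+\pi(\cosh tw-1)\le e^{\pi t^2w^2/2}.$$

Chernoff's bound gives $P(|D_{ij}|>z)\le2\exp\{-z^2(l-1)/(6l)\}$. Sum over pairs, using that the class sizes add to $k$. At the stated $z$,

$$\mathrm{FWER}\le\alpha\max_{2\le l\le k}(l-1)(\alpha/k)^{1-2/l}.$$

The term for $l=2$ equals 1. For $l\ge3$ it is at most $l^{2/l}\alpha^{1/3}\le(9\alpha)^{1/3}<1$.

(c) The largest value of (6) is $6(k-1)^2/(k^2+k)$, attained by $A_C=\{1,k\}$. The limit as $\alpha\to0$ follows as in Corollary 1.

As $k\to\infty$, part (b) gives the upper limit $\sqrt3$. For the lower limit, give a class of even size $l\sim\varepsilon k$ the $l/2$ smallest and $l/2$ largest ranks. Then $v_C\ge3(k-l)^2/(k^2+k)$, and the argument of Corollary 1(b) applies. ∎

For example, with three treatments and Nemenyi's 5% value $z\approx2.344$, the limiting worst-case FWER is $2\bar\Phi(z/\sqrt2)\approx0.097$. With ten treatments, $z\approx3.164$. Three equivalent pairs occupying ranks $\{1,10\}$, $\{2,9\}$ and $\{3,8\}$ then give a limiting FWER above $0.18$.

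### 3.2 Subset Selection

Return to $k$ independent samples of common size $n$. Suppose population $k$ is stochastically largest, so $F_k\le F_j$ for all $j$. For $d>0$, the rank-sum rule of Gupta and McDonald (1970) retains population $i$ when

$$\bar R_i\ge\max_j\bar R_j-d\sqrt{N(N+1)/(12n)}.$$

A correct selection (CS) occurs when population $k$ is retained.

**Theorem 5.** *For every $k$ and $d>0$,*

$$\lim_{n\to\infty}\inf P(\mathrm{CS})=\min_{2\le l\le k}\int\Phi\Big(y+\frac d{\sqrt{\omega(l/k)}}\Big)^{l-1}d\Phi(y).\tag{7}$$

*The infimum may be taken over all continuous distributions with $F_k\le F_j$, or only over location families.*

*Proof.* Let $\hat p_{ij}$ be the proportion of pairs in which the observation from sample $i$ is below that from sample $j$. Then

$$\bar R_j=(n+1)/2+n\sum_{i\ne j}\hat p_{ij}.$$

The Hoeffding decomposition of $\hat p_{ij}$ has a remainder of variance at most $1/(4n^2)$. Write $\mu_j=\int H\,dF_j$, and let $\hat F_j$ be the empirical distribution of sample $j$. Uniformly over configurations,

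$$\begin{aligned}\frac{\bar R_j-\bar R_k}{N}={}&\mu_j-\mu_k+\int H\,d(\hat F_j-F_j)-\int H\,d(\hat F_k-F_k)\\&-\int(F_j-F_k)\,d(\hat H-H)+O_P(1/n).\end{aligned}\tag{8}$$

Put $\delta_j=\sup(F_j-F_k)$. Integration by parts gives

$$\mu_k-\mu_j=\int(F_j-F_k)\,dH\ge\frac1k\int(F_j-F_k)\,dF_k\ge\frac{\delta_j^2}{2k}.$$

The last step holds because the nonnegative function $F_j(F_k^{-1}(u))-u$ decreases at rate at most one.

Take any sequence of configurations. Pass to a subsequence along which each $\delta_j$ converges and $12\operatorname{Var}_{F_k}H\to v$. Let $L=\{j:\delta_j\to0\}$, which contains $k$, and put $l=|L|$.

For $j\notin L$, the difference $\mu_k-\mu_j$ stays bounded away from zero. Population $j$ therefore eliminates population $k$ with probability tending to zero.

For $j\in L$, the last integral in (8) is $o_P(n^{-1/2})$, and $12\operatorname{Var}_{F_j}H\to v$. Also $\mu_j\le\mu_k$. The central limit theorem gives

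$$\liminf P(\mathrm{CS})\ge P\{\sqrt v\,(Z_j-Z_k)\le d\text{ for all }j\in L\},$$

where the $Z_j$ are independent standard normal variables.

Replacing $F_j$ by $F_k$ for $j\in L$ changes $H$ uniformly by $o(1)$. Lemma 3 therefore gives $v\le\omega(l/k)$. Conditioning on $Z_k$ proves the lower bound in (7); if $l=1$, the probability tends to one.

For the upper bound, make $l$ populations identical and best. Shift the others down as in Lemma 3, with $s$ maximizing (4). Then $\mu_j=\mu_k$ on $L$, so (8) shows that $P(\mathrm{CS})$ converges to the displayed probability. Letting $\varepsilon\to0$ gives $v\to\omega(l/k)$. ∎

Calibration under identical populations uses only the term $l=k$ in (7). For every $k\ge3$, that term is not the smallest when $d$ is large, because $\omega(2/k)>1$.

For a fixed nominal probability and $k\to\infty$, the same calibration gives $d\sim\sqrt{2\log k}$. The term $l=\lfloor k/2\rfloor$ then tends to zero, and so does the guaranteed probability of correct selection.

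## 4 Conclusions and Discussion

The large-sample error rate of joint-rank comparisons depends on the populations only through the variance of the ranks within each group of identical populations. Describing all attainable variances gives the exact worst case and, at levels up to 5%, a directly computable smallest valid critical value. The corresponding bound under stochastic ordering gives the large-sample least favourable configuration for subset selection.

The results have limitations. The exact formulas are large-sample limits, and the finite-sample critical values are conservative. For general location families, we determine the multiple-comparison correction only as $\alpha\to0$ or $k\to\infty$.

In practice, the original procedures are asymptotically safe for normal, logistic and other symmetric log-concave shifts. Without such an assumption, one should use the corrected critical value or rank each pair separately, as in Steel (1960) and Dwass (1960).
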